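\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Normal approximation for randomization inference in nested and crossed experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical experimental designs are randomized by permuting the levels of nested and crossed blocking factors. The first two randomization moments of their estimators have long been known, but central limit theorems have been obtained one design at a time. We treat all poset block structures together, with fixed and arbitrarily heterogeneous potential outcomes. We bound the Kolmogorov distance between a standardized linear estimator and the normal law by a Lyapunov term plus the largest singular value of certain explicit matrices. When the Lyapunov term vanishes, the estimator is asymptotically normal if and only if that singular value vanishes. Otherwise no Gaussian tail bound holds in the limit. We then determine when randomization justifies the analysis of variance test of a fixed number of contrasts. Under a kurtosis condition, the test is always asymptotically valid in a stratum whose factors form a connected poset. In a disconnected stratum it is valid exactly when a product of two spectral ratios, one from the outcomes and one from the plan, tends to zero for every cut. Latin squares and strip-plot designs illustrate the two possibilities.
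\end{abstract}

\section{Introduction}\label{sec:intro}

Experimental units often come with structure. Plots lie within blocks, subplots lie within plots, and rows cross columns, or buyers cross sellers. The experimenter draws up a plan and then permutes the labels of each factor at random, separately within each level of the factors in which it is nested. Fisher (1935) held that this act justifies the usual normal-theory tests. Welch (1937) and Kempthorne (1952) examined the claim through low-order moments. Nelder (1965), Bailey (1981, 1991) and Bailey et al.\ (1983) then developed a general theory of the covariance induced by randomization, which explains the strata of the analysis of variance.

Two moments do not determine a significance level, and the distributional theory is much less complete. Complete randomization is covered by Hoeffding (1951), Bolthausen (1984) and Li and Ding (2017). Stratified designs are treated by Liu and Yang (2020) and Tuvaandorj (2024), and split-plot designs by Zhao and Ding (2022). For crossed factors, Masoero et al.\ (2024) give sufficient conditions in two-sided experiments, and Loh (1996) proves a central limit theorem for randomized orthogonal arrays. Normality cannot be taken for granted with crossing, since products of normal variables already appear as limits for two-way arrays under random sampling (Menzel, 2021). To our knowledge, two questions have remained open. For which block structures, plans and finite populations is a linear estimator asymptotically normal? In which strata is Fisher's justification of the $F$ test correct?

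In this article we answer both questions for all poset block structures, under a Lyapunov condition that prevents a few levels of a factor from dominating. Theorem \ref{thm:1} is a Berry--Esseen bound whose constant depends only on the number of factors. Theorem \ref{thm:2} shows that the spectral term in the bound must vanish for normality to hold. Theorem \ref{thm:3} turns this into a criterion for the $F$ test that can be read from the nesting relations, the plan and the outcomes.

Our work is related to the theory of multilinear forms in independent variables. There, normality is governed by contractions of the coefficient tensor (de Jong, 1990; Nualart and Peccati, 2005; Nourdin et al., 2010; D\"obler and Peccati, 2017), and the form is close to its Gaussian counterpart when influences are small (Mossel et al., 2010). Our spectral condition is the analogue of theirs, but their theorems do not apply here. The entries of a permutation matrix are dependent and have diverging kurtosis, while a whole permutation does not have small influence. We use Stein's method of exchangeable pairs, with the monotonicity argument of Shao and Zhang (2019) and Zhang (2022). The main additional tool is a variance inequality for quadratic forms in permutation matrices that can be applied to one factor at a time.

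Section \ref{sec:notation} describes the designs and estimands. Section \ref{sec:main} states the results, Section \ref{sec:examples} applies them to two classical designs, and Section \ref{sec:discussion} discusses their limits. All proofs of the general results are in the Appendices.

\section{Notation and Estimands}\label{sec:notation}

\subsection{Assumptions for nested and crossed designs}

There are $r$ blocking factors, indexed by $P=\{1,\ldots,r\}$. They are partially ordered by nesting, and $\an(i)$ denotes the set of factors in which $i$ is strictly nested. For $B\subseteq P$, put $\overline B=B\cup\bigcup_{i\in B}\an(i)$, and call $B$ \emph{ancestral} if $\overline B=B$. Factor $i$ has $n_i\ge2$ levels within each combination of levels of $\an(i)$. We write
\[
\Omega_B=\prod_{i\in B}\{1,\ldots,n_i\},\qquad n_B=|\Omega_B|,
\]
so that the units are $\omega\in\Omega=\Omega_P$. A \emph{plan} attaches a treatment $t(\nu)$ to each position $\nu\in\Omega$.

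\begin{assumption}[Randomization]\label{asp:rand}
For each $i\in P$ and $x\in\Omega_{\an(i)}$, $\pi_{i,x}$ is a uniform permutation of $\{1,\ldots,n_i\}$, and these permutations are independent. Unit $\omega$ is placed at the position $g\omega$ given by $(g\omega)_i=\pi_{i,\omega_{\an(i)}}(\omega_i)$.
\end{assumption}

Assumption \ref{asp:rand} says that $g$ is uniform on the generalized wreath product of Bailey et al.\ (1983). A chain of factors gives completely randomized, randomized block and split-plot designs. Two incomparable factors give row--column, Latin square and strip-plot designs. Other posets mix nesting with crossing.

\begin{assumption}[Fixed potential outcomes]\label{asp:po}
Unit $\omega$ has a fixed potential outcome $Y_\omega(t)$ under each treatment $t$, and its observed outcome is $Y_\omega(t(g\omega))$.
\end{assumption}

\subsection{Causal estimands}

Given fixed weights $w(\nu)$, consider the estimator
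\begin{equation}\label{eq:est}
\widehat\tau=\sum_{\omega\in\Omega}a(\omega,g\omega),\qquad a(\omega,\nu)=w(\nu)\,Y_\omega(t(\nu)).
\end{equation}
Each $g\omega$ is uniform on $\Omega$, so $\widehat\tau$ is unbiased for
\[
\tau=\sum_t\Bigl\{\sum_{\nu:\,t(\nu)=t}w(\nu)\Bigr\}\overline Y(t),
\]
where $\overline Y(t)$ is the population mean of $Y_\omega(t)$. This class contains all contrasts of treatment means. Theorems \ref{thm:1} and \ref{thm:2} hold for an arbitrary array $a$. They therefore also cover unit weights, covariate adjustment with fixed coefficients, and outcomes that depend on the whole position $\nu$.

\section{Normal approximation and the analysis of variance}\label{sec:main}

\subsection{Tensor formulation}

Let $E_i=\Omega_{\an(i)}\times\{1,\ldots,n_i\}^2$. Let $H_i$ be the Euclidean space of arrays $h(x,u,v)$ on $E_i$ that, for each $x$, sum to zero over $u$ and sum to zero over $v$. The randomization of factor $i$ is recorded by the element of $H_i$ with entries
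\[
\xi_i(x,u,v)=\sqrt{n_i-1}\,\bigl[\mathbb I\{\pi_{i,x}(u)=v\}-1/n_i\bigr].
\]
For $K\subseteq P$, put $E_K=\prod_{i\in K}E_i$, $H_K=\bigotimes_{i\in K}H_i$ and $\xi_K=\bigotimes_{i\in K}\xi_i$. For $e\in E_K$ define
\begin{equation}\label{eq:raw}
A^\circ_K(e)=\prod_{i\in K}(n_i-1)^{-1/2}\prod_{i\notin K}n_i^{-1}\ \sum a(\omega,\nu),
\end{equation}
where the sum is over the pairs $(\omega,\nu)$ with $(\omega_{\an(i)},\omega_i,\nu_i)=e_i$ for all $i\in K$. Let $A_K$ be the orthogonal projection of $A_K^\circ$ on $H_K$. It is obtained by centering in every $u$ and $v$ coordinate. Throughout, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_{\op}$ is the largest singular value.

\begin{proposition}\label{prop:1}
Under Assumptions \ref{asp:rand} and \ref{asp:po},
\[
\widehat\tau-\tau=\sum_{K\ne\emptyset}\ip{A_K}{\xi_K},\qquad \sigma^2:=\var(\widehat\tau)=\sum_{K\neq\emptyset}\|A_K\|^2 .
\]
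\end{proposition}

Assume $\sigma>0$. For $B\subseteq K$, let $A_K^{B}$ be $A_K$ arranged as a matrix with rows indexed by $E_B$ and columns by $E_{K\setminus B}$. For $e\in E_B$, let $A_K(e)$ be the corresponding row. Our results involve two numbers:
\begin{equation}\label{eq:lm}
\lambda=\frac1{\sigma^4}\sum_{K}\sum_{\emptyset\ne B\subseteq K}n_B\sum_{e\in E_B}\|A_K(e)\|^4,
\qquad
\mu=\frac1\sigma\max_{\emptyset\ne B\subsetneq K}\|A_K^B\|_{\op}.
\end{equation}
The maximum is over both $B$ and $K$, and $\mu=0$ when $r=1$.

\subsection{Theoretical properties}

We write $C_r$ for a positive constant that depends only on $r$ and may change between occurrences. Let $\Phi$ be the standard normal distribution function and $\overline\Phi=1-\Phi$.

\begin{theorem}\label{thm:1}
Under Assumptions \ref{asp:rand} and \ref{asp:po}, the following hold.
\begin{enumerate}
\item[(a)] $\displaystyle\sup_z\Bigl|\bbP\Bigl(\frac{\widehat\tau-\tau}{\sigma}\le z\Bigr)-\Phi(z)\Bigr|\le C_r\,(\mu+\lambda^{1/2})$.
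\item[(b)] Let $\zeta_i$ be independent standard Gaussian vectors in $H_i$, and $\zeta_K=\bigotimes_{i\in K}\zeta_i$. For every $1$-Lipschitz function $\varphi$ of total variation at most one,
\[
\Bigl|\E\varphi\Bigl(\frac{\widehat\tau-\tau}\sigma\Bigr)-\E\varphi\Bigl(\frac1\sigma\sum_{K\neq\emptyset}\ip{A_K}{\zeta_K}\Bigr)\Bigr|\le C_r\lambda^{1/6}.
\]
\end{enumerate}
\end{theorem}

The two terms in (a) have different meanings. The number $\lambda$ is a fourth-moment Lyapunov ratio. Under complete randomization it is the usual ratio for Hoeffding's statistic, of order $1/n_1$ in regular cases. The number $\mu$ measures how far the estimator behaves like a product of two independent statistics. Part (b) identifies the limit law when $\lambda$ vanishes and $\mu$ does not. The next result shows that the condition on $\mu$ cannot be weakened.

\begin{theorem}\label{thm:2}
Consider a sequence of designs and populations satisfying Assumptions \ref{asp:rand} and \ref{asp:po}, with $r$ fixed and $\lambda\to0$. The following are equivalent.
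\begin{enumerate}
\item[(a)] $(\widehat\tau-\tau)/\sigma\xrightarrow{d}\mathcal N(0,1)$.
\item[(b)] $\mu\to0$.
\item[(c)] There is $M<\infty$ such that $\limsup\bbP(|\widehat\tau-\tau|>x\sigma)\le e^{-x^2/M}$ for all sufficiently large $x$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (c), when normality fails, no fixed inflation of the true standard error makes normal intervals asymptotically valid at every level.
\end{remark}

Only crossing can obstruct normality, even when treatment effects are heterogeneous.

\begin{proposition}\label{prop:2}
If a factor in one of $B$ and $K\setminus B$ is nested in a factor in the other, then $\|A_K^B\|_{\op}\le2\lambda^{1/4}\sigma$. In particular, if the factors form a chain, $\lambda\to0$ implies asymptotic normality.
\end{proposition}

\subsection{Variance estimation and the $F$ test}\label{sec:anova}

Let $J\ne\emptyset$ be ancestral, and let $m(J)$ be the set of members of $J$ in which no member of $J$ is nested. The \emph{stratum} $W_J$ consists of the functions of $\omega_J$ that sum to zero over each coordinate in $m(J)$. Its dimension is
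\[
d_J=\prod_{i\in m(J)}(n_i-1)\prod_{i\in J\setminus m(J)}n_i .
\]
We regard its elements as functions on $\Omega_J$ and put $N=n_J$, so that $2^{-r}N\le d_J\le N$. Bailey et al.\ (1983) show that $W_J$ is a nontrivial, absolutely irreducible representation of the randomization group. Schur's orthogonality relations therefore give, for $y,y',c,c'\in W_J$,
\begin{equation}\label{eq:schur}
\E\ip{y}{c\circ g}=0,\qquad \E\bigl[\ip{y}{c\circ g}\ip{y'}{c'\circ g}\bigr]=\ip{y}{y'}\ip{c}{c'}/d_J .
\end{equation}

A \emph{cut} of $J$ is a partition into two nonempty ancestral sets $J_1$ and $J_2$. Thus $J$ has no cut exactly when it is connected as a poset. Let $y\in W_J$ have mean square one. We define
\begin{itemize}
\item $\kappa(y)$, the mean of $y^4$;
\item $\varrho_{J_1}(y)=\|y\|_{\op}/\|y\|$, with $y$ viewed as an $\Omega_{J_1}\times\Omega_{J_2}$ matrix;
\item $\rho(y,c)=\max\varrho_{J_1}(y)\varrho_{J_1}(c)$ over all cuts, with $\rho=0$ if there is no cut.
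\end{itemize}
Finally, $n_*$ is the smallest $n_i$ among the outermost factors of $J$, that is, those with $\an(i)=\emptyset$.

\begin{proposition}\label{prop:3}
Let $y,c\in W_J$ have mean square one. For the statistic $\ip{y}{c\circ g}$,
\[
\lambda\le C_r\frac{\kappa(y)\kappa(c)}{n_*},\qquad
2^{-r/2}\rho(y,c)\le\mu\le C_r\Bigl\{\rho(y,c)+\Bigl(\frac{\kappa(y)}{n_*}\Bigr)^{1/4}\Bigr\}.
\]
The last term can be replaced by $\|y\|_\infty n_*^{-1/2}$.
\end{proposition}

The classical test assumes additive effects, $Y_\omega(t)=y^0(\omega)+\theta_t$, and an orthogonal plan. The latter means that the space of functions of $t(\nu)$ is the sum of its intersections with the strata and the constants. Let $c_1,\ldots,c_{q'}$ be an orthogonal basis of its intersection with $W_J$, scaled to have mean square one. Let $y$ be the projection of $y^0$ on $W_J$, assumed nonzero and scaled in the same way. The null hypothesis is that the effects along $c_1,\ldots,c_q$ vanish, where $q\le q'$. The statistic $F_J$ is the mean square for these $q$ contrasts divided by the residual mean square in stratum $J$.

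\begin{theorem}\label{thm:3}
In this setting, consider a sequence with $r$ and $q$ fixed, $q'/d_J\to0$, and
\[
\kappa(y)\max_{l\le q}\kappa(c_l)/n_*\to0 .
\]
Under the null hypothesis, the following hold.
\begin{enumerate}
\item[(a)] $qF_J\xrightarrow{d}\chi^2_q$ if and only if $\rho(y,c_l)\to0$ for every $l\le q$.
\item[(b)] If $J$ is connected, the convergence always holds.
\item[(c)] Suppose $n_*\to\infty$ and $\kappa(c_1),\ldots,\kappa(c_q)$ are bounded. The convergence holds for every sequence of populations with bounded $\kappa(y)$ if and only if $\varrho_{J_1}(c_l)\to0$ for every cut and every $l\le q$.
\end{enumerate}
\end{theorem}

Part (c) is a property of the plan alone, so it can be checked before the experiment is run. Table \ref{tab:1} lists some consequences.

\begin{table}[htbp]
\centering
\caption{Asymptotic null behavior of the $F$ test under the conditions of Theorem \ref{thm:3}.}\label{tab:1}
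\begin{tabular}{lcl}
\hline
Stratum & Connected & Chi-squared limit\\
\hline
Any stratum of a purely nested design & yes & always\\
Rows $\times$ columns within many blocks & yes & always\\
Rows $\times$ columns, contrasts with $\varrho(c_l)\to0$ & no & always\\
Rows $\times$ columns, strip-plot interaction & no & if and only if $\varrho(y)\to0$\\
\hline
\end{tabular}
\end{table}

\section{Application to two classical designs}\label{sec:examples}

In this section there are two crossed factors and treatment effects are unrestricted. A tilde denotes a matrix with its row and column means removed.

\subsection{Latin squares}

Let the plan be any Latin square of order $n\ge3$, and let $P_t$ be the permutation matrix of the positions of treatment $t$. Let $\widehat\tau$ be the difference between the observed means under treatments 1 and 2. The row and column means of $P_t$ are constant, so $A_{\{1\}}=A_{\{2\}}=0$. The remaining tensor is a difference of Kronecker products,
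\[
A_{\{1,2\}}=\frac{\widetilde Y(1)\otimes\widetilde P_1-\widetilde Y(2)\otimes\widetilde P_2}{n(n-1)} .
\]
Put $s^2=\|\widetilde Y(1)\|^2+\|\widetilde Y(2)\|^2$, assumed positive, and $\kappa=n^2s^{-4}\sum_\omega\{\widetilde Y_\omega(1)^4+\widetilde Y_\omega(2)^4\}\ge1/2$.

We have $\|\widetilde P_t\|^2=n-1$, $\ip{\widetilde P_1}{\widetilde P_2}=-1$ and $\|\widetilde P_t\|_{\op}=1$. Hence $n^2(n-1)^2\sigma^2\ge(n-2)s^2$ and $\mu^2\le2/(n-2)$. Each row and column of $\widetilde P_t$ has norm at most one. By Cauchy--Schwarz, for each $B$ the sum $n_B\sum_e\|\cdot\|^4$ for the tensor $\widetilde Y(t)\otimes\widetilde P_t$ is at most $n^3\sum_\omega\widetilde Y_\omega(t)^4$. Thus $\lambda\le C\kappa/n$, and Theorem \ref{thm:1} bounds the Kolmogorov distance by $C(\kappa/n)^{1/2}$.

The mean and variance do not depend on the square. The bound therefore persists when the square is chosen at random, independently of the row and column permutations.

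\subsection{Strip-plot designs}

Give half of the rows $z=1$ and half $z=-1$, and assign $z'=\pm1$ to the columns in the same way. Let $\widehat\tau$ be the average over units of $zz'$ times the observed outcome. Let $Y^0$ be the average of the four potential outcome matrices. The contrast $zz'$ has rank one, and \eqref{eq:raw} gives
\[
\mu=\frac{\|\widetilde Y^0\|_{\op}}{\sigma\{n_1n_2(n_1-1)(n_2-1)\}^{1/2}} .
\]
When $\lambda\to0$, the estimator is asymptotically normal exactly when this ratio vanishes.

For example, suppose there are no treatment effects and $Y_{uv}=y_uy'_v$, with $y$ and $y'$ centered, bounded and of mean square one. Then $\widehat\tau/\sigma$ converges to a product of two independent standard normal variables. The same population causes no difficulty in a Latin square.

\section{Discussion}\label{sec:discussion}

Subject to a Lyapunov condition, we have characterized asymptotic normality for linear estimators in every poset block structure. Fisher's justification of the $F$ test is correct in connected strata. In a disconnected stratum it fails when the outcomes and a treatment contrast both have a substantial rank-one component across the same cut. An experimenter can exclude this failure by choosing contrasts with small spectral ratio.

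The results have several limitations. First, the equivalence in Theorem \ref{thm:2} assumes $\lambda\to0$, and we do not describe the limits that arise when a few levels dominate. Second, the number of factors and the numerator degrees of freedom are fixed, and we have not optimized $C_r$. Third, our variance estimator is the classical residual mean square, which we analyze only under additive effects. Under heterogeneous effects, Theorem \ref{thm:1} can be combined with any asymptotically conservative variance estimator. Constructing one is a separate problem, studied for general assignment mechanisms by Mukerjee et al.\ (2018).

\appendix

\section{Proof of Proposition \ref{prop:1} and moment inequalities}

\begin{proof}[Proof of Proposition \ref{prop:1}]
In \eqref{eq:est}, write
\[
\mathbb I\{g\omega=\nu\}=\prod_{i\in P}\Bigl\{\frac1{n_i}+\frac{\xi_i(\omega_{\an(i)},\omega_i,\nu_i)}{\sqrt{n_i-1}}\Bigr\}
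\]
and expand the product. The term indexed by $K$ is $\ip{A_K^\circ}{\xi_K}$, which equals $\ip{A_K}{\xi_K}$ because $\xi_K\in H_K$. For a doubly centered $n\times n$ array $h$, the sum $\sum_uh(u,\pi(u))$ has mean zero and variance $\|h\|^2/(n-1)$ (Hoeffding, 1951). Hence the $\xi_i$ are independent and centered, and $\xi_i$ has identity covariance on $H_i$. The formulas for the mean and variance follow.
\end{proof}

Put $\Theta_i=\xi_i\otimes\xi_i-\E(\xi_i\otimes\xi_i)$.

\begin{lemma}\label{lem:1}
For $q\in H_i\otimes H_i$,
\[
\E\ip{q}{\Theta_i}^2\le16\|q\|^2+4n_i\sum_{e\in E_i}q(e,e)^2 .
\]
The same holds if $\xi_i$ is replaced by $\zeta_i$.
\end{lemma}

\begin{proof}
In the Gaussian case the left side is at most $2\|q\|^2$.

For permutations, write $n=n_i$ and split $q$ into blocks $q_{xx'}$ according to the two permutations involved. The terms belonging to different unordered pairs $\{x,x'\}$ are uncorrelated. For $x\neq x'$, the term has variance at most $2\|q_{xx'}\|^2+2\|q_{x'x}\|^2$. It therefore suffices to treat a single permutation $\pi$.

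If $n\le3$, then $\|\xi\|^2=(n-1)^2\le4$, so $|\ip{q}{\xi\otimes\xi}|\le4\|q\|$. Let $n\ge4$. Let $V$ be the space of vectors in $\mathbb R^n$ with zero sum, and $\Pi$ the projection on $V$. View $q((u,v),(u',v'))$ as an operator $\widehat q$ on $V\otimes V$, with rows $(u,u')$ and columns $(v,v')$. Then
\[
\ip{q}{\xi\otimes\xi}=(n-1)\ip{\widehat q}{R_\pi\otimes R_\pi},
\]
where $R_\pi$ is the permutation matrix.

The representation $V\otimes V$ is the direct sum of the inequivalent absolutely irreducible representations with partitions $(n)$, $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$; see Sagan (2001). Their dimensions are $1$, $n-1$, $n(n-3)/2$ and $(n-1)(n-2)/2$. Let $\widehat q_V$ be the compression of $\widehat q$ to the second component. Schur orthogonality gives
\[
\var\ip{q}{\xi\otimes\xi}\le(n-1)\|\widehat q_V\|^2+\frac{2(n-1)^2}{n(n-3)}\|q\|^2 .
\]
The last coefficient is at most $9/2$.

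The second component is the image of $V$ under $\iota(h)=\Pi\,\mathrm{diag}(h)\,\Pi$. For $h,h'\in V$,
\[
\|\iota(h)\|^2=(1-2/n)\|h\|^2,\qquad
\ip{\iota(h)}{\widehat q\,\iota(h')}=\sum_{u,v}h_uh'_v\,q((u,v),(u,v)).
\]
Thus $\|\widehat q_V\|^2\le(1-2/n)^{-2}\sum_eq(e,e)^2\le4\sum_eq(e,e)^2$.
\end{proof}

Let $\mathcal U$ be a Euclidean space. For $A\in\mathcal U\otimes H_K$, let $A[\xi]\in\mathcal U$ be the contraction of $A$ with $\xi_K$. For $A'\in\mathcal U\otimes H_{K'}$ and $S\subseteq K\cap K'$, let $A\star_SA'$ be the contraction of $A$ with $A'$ over $\mathcal U$ and the factors in $S$. Its norm is at most $\|A\|\|A'\|$.

\begin{lemma}\label{lem:2}
We have
\[
\var\ip{A[\xi]}{A'[\xi]}\le C_r\Bigl\{\sum_{S}\|A\star_SA'\|^2+\sum_{\emptyset\ne B\subseteq K\cap K'}n_B\sum_{e\in E_B}\|A(e)\|^2\|A'(e)\|^2\Bigr\}.
\]
The first sum is over $S\subseteq K\cap K'$, omitting the case $S=K=K'$.
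\end{lemma}

\begin{proof}
For $j\in K\cap K'$, write $\xi_j\otimes\xi_j$ as the identity on $H_j$ plus $\Theta_j$. With $D=(K\cap K')\setminus S$, this gives
\[
\ip{A[\xi]}{A'[\xi]}=\sum_{S\subseteq K\cap K'}\Bigl\langle A\star_SA',\ \bigotimes_{j\in D}\Theta_j\otimes\bigotimes_{j\in K\triangle K'}\xi_j\Bigr\rangle .
\]
The omitted case gives a constant. It suffices to bound the second moment of each other term.

The second-moment operator of a tensor product of independent vectors is the tensor product of their second-moment operators. Inequalities between positive semidefinite operators are preserved by tensor products. Lemma \ref{lem:1} therefore bounds the second moment of the term with $q=A\star_SA'$ by
\[
16^r\sum_{B\subseteq D}n_B\sum_{e\in E_B}\|q(e,e)\|^2 .
\]
Here $q(e,e)$ is the slice in which both copies of the factors in $B$ are set to $e$. For $B=\emptyset$ the summand is $\|q\|^2$. Otherwise $q(e,e)=A(e)\star_SA'(e)$, whose norm is at most $\|A(e)\|\|A'(e)\|$.
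\end{proof}

By a \emph{polynomial} we mean any variable $F=A_\emptyset+\sum_{K\ne\emptyset}\ip{A_K}{\xi_K}$ with $A_K\in H_K$. Its unnormalized characteristics are
\[
s^2=\sum_{K\neq\emptyset}\|A_K\|^2,\qquad
\Lambda=\sum_K\sum_{\emptyset\ne B\subseteq K}n_B\sum_{e\in E_B}\|A_K(e)\|^4,\qquad
m_*=\max_{\emptyset\ne B\subsetneq K}\|A_K^B\|_{\op}\le s .
\]
For a fixed factor $i$, write $F=F_{-i}+\ip{f_i}{\xi_i}$, where $F_{-i}$ and
\[
f_i=\sum_{K\ni i}A_K[\xi_{K\setminus\{i\}}]\in H_i
\]
do not involve $\xi_i$. The conditional variance of $F$ given the other factors is $V_i=\|f_i\|^2$. For $h\in H_i$, put $\ell(h)=n_i\sum_eh(e)^4$.

\begin{lemma}\label{lem:3}
Let $h$ be the sum defining $f_i$, restricted to any family $\mathcal K$ of sets containing $i$. Then
\[
\E\ell(h)\le C_r\Lambda,\qquad \E\ip{h}{f_i}=\sum_{K\in\mathcal K}\|A_K\|^2,\qquad \var\ip{h}{f_i}\le C_r(m_*^2s^2+\Lambda).
\]
In particular, $\E V_i^2\le C_r(s^4+\Lambda)$. These statements remain true when some of the $\xi_j$ are replaced by $\zeta_j$.
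\end{lemma}

\begin{proof}
For $e\in E_i$, apply Lemma \ref{lem:2} with $\mathcal U=\mathbb R$ to two copies of $A_K(e)$. This yields
\[
\E\{A_K(e)[\xi]\}^4\le C_r\Bigl\{\|A_K(e)\|^4+\sum_{\emptyset\ne B\subseteq K\setminus\{i\}}n_B\sum_{e'\in E_B}\|A_K(e,e')\|^4\Bigr\}.
\]
Multiplying by $n_i$ and summing over $e$ and $K$ proves the first bound. The formula for the mean follows from orthogonality.

For the variance, apply Lemma \ref{lem:2} with $\mathcal U=H_i$ to each pair $A_K,A_{K'}$. Every contraction that occurs is over a nonempty set $S\cup\{i\}$ which is a proper subset of $K$ or of $K'$. It is a product of two matrices, one of operator norm at most $m_*$ and the other of Euclidean norm at most $s$. The remaining terms are at most $C_r\Lambda$, by $2ab\le a^2+b^2$.

The proofs used only independence, identity covariance and Lemma \ref{lem:1}, so they also apply to Gaussian factors.
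\end{proof}

\section{Proof of Theorem \ref{thm:1}}

A \emph{move} of factor $i$ exchanges the values $\pi_{i,x}(u)$ and $\pi_{i,x}(u')$, for some $x$ and some $u<u'$. It is a measure-preserving involution. We write $\Delta$ for the change that a move produces, and $\sum^{(i)}$ for $n_i^{-1}$ times the sum over all moves of factor $i$. Suppressing $i$ and $x$, for $h\in H_i$ we have
\begin{equation}\label{eq:move}
\Delta\ip{h}{\xi}=\sqrt{n-1}\,\{h(u,\pi u')+h(u',\pi u)-h(u,\pi u)-h(u',\pi u')\}.
\end{equation}
Double centering gives $\sum^{(i)}\Delta\ip{h}{\xi_i}=-\ip{h}{\xi_i}$. Consequently, for any function $Z$ of $\xi_i$,
\begin{equation}\label{eq:ibp}
\E\{\ip{h}{\xi_i}Z\}=\tfrac12\,\E\,{\textstyle\sum^{(i)}}\Delta\ip{h}{\xi_i}\,\Delta Z .
\end{equation}

\begin{lemma}\label{lem:4}
Let $h,f\in H_i$ be fixed, and let $\psi$ satisfy $|\psi(a,b)|\le|ab|$. Then, for an absolute constant $C$,
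\[
\var\Bigl\{{\textstyle\sum^{(i)}}\psi(\Delta\ip{h}{\xi_i},\Delta\ip{f}{\xi_i})\Bigr\}\le C\{\ell(h)+\ell(f)\}.
\]
\end{lemma}

\begin{proof}
Different permutations contribute independent terms, so consider one permutation of size $n$. Put $\Psi=\sum_{u<u'}\psi_{uu'}$, where $\psi_{uu'}$ is the summand for the move $(u,u')$. By \eqref{eq:move}, it depends only on $\pi u$ and $\pi u'$.

The spectral gap of random transpositions (Diaconis and Shahshahani, 1981) gives
\[
\var\Psi\le(2n)^{-1}\sum_{\text{moves}}\E(\Delta\Psi)^2 .
\]
A move changes at most $2n$ summands, and each summand is changed by at most $2n$ moves. Cauchy--Schwarz then gives $\var\Psi\le8n\sum_{u<u'}\E\psi_{uu'}^2$.

Each of $\pi u$ and $\pi u'$ is uniform, so \eqref{eq:move} implies
\[
\sum_{u<u'}\E(\Delta\ip{h}{\xi})^4\le128\,n^2\sum_eh(e)^4,
\]
and likewise for $f$. Hence $\var(\Psi/n)\le512\{\ell(h)+\ell(f)\}$.
\end{proof}

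\begin{proof}[Proof of Theorem \ref{thm:1}(a)]
We prove the bound for any centered polynomial $F$ of variance one. Write $F=\sum_iG_i$, where $G_i=\ip{h_i}{\xi_i}$ collects the sets $K$ whose numerically largest element is $i$. Define
\[
\Gamma_i=\tfrac12{\textstyle\sum^{(i)}}\Delta G_i\,\Delta F,\qquad
R_i={\textstyle\sum^{(i)}}|\Delta G_i|\,\Delta F .
\]
Condition on all factors except $i$. Then $\Gamma_i$ has mean $\ip{h_i}{f_i}$ by \eqref{eq:ibp}, and $R_i$ has mean zero by antisymmetry. Lemmas \ref{lem:3} and \ref{lem:4} therefore give
\begin{equation}\label{eq:gamma}
\sum_i\E\Gamma_i=1,\qquad\var\Gamma_i\le C_r(\mu^2+\lambda),\qquad \E R_i^2\le C_r\lambda .
\end{equation}

Fix $z$, and let $\phi$ be the bounded solution of Stein's equation
\[
\phi'(w)=w\phi(w)+\mathbb I\{w\le z\}-\Phi(z).
\]
We use the standard facts that $|\phi'|\le1$, $|w\phi(w)|\le1$ and $w\phi(w)$ is increasing (Chen et al., 2011, Lemma 2.3). The function $\chi(w)=w\phi(w)+\mathbb I\{w>z\}$ is thus increasing and bounded by 2. Its increments dominate those of $\phi'$ in absolute value. For all $w$ and $\delta$, it follows that
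\[
|\phi(w+\delta)-\phi(w)-\delta\phi'(w)|\le\delta\{\chi(w+\delta)-\chi(w)\}.
\]
Applying \eqref{eq:ibp} conditionally to each $G_i$, we obtain
\begin{align*}
\Bigl|\E\{F\phi(F)\}-\E\Bigl\{\phi'(F)\sum_i\Gamma_i\Bigr\}\Bigr|
&\le\tfrac12\sum_i\E\,{\textstyle\sum^{(i)}}|\Delta G_i|\,\Delta F\,\Delta\chi(F)\\
&=-\sum_i\E\{\chi(F)R_i\}.
\end{align*}
The equality holds because reversing a move preserves $|\Delta G_i|$ and changes the sign of $\Delta F$. Therefore
\[
|\bbP(F\le z)-\Phi(z)|\le\E\Bigl|1-\sum_i\Gamma_i\Bigr|+2\sum_i\E|R_i|,
\]
and \eqref{eq:gamma} completes the proof.
\end{proof}

The same argument applies to a polynomial in a single factor, whatever the number of its permutations. In that case $\mu=0$. For fixed nonzero $f\in H_i$ it gives
\begin{equation}\label{eq:one}
\sup_z\bigl|\bbP(\ip{f}{\xi_i}\le z)-\Phi(z/\|f\|)\bigr|\le C\,\ell(f)^{1/2}/\|f\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}(b)]
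Scale so that $\sigma=1$, and replace $\xi_i$ by $\zeta_i$ one factor at a time. At step $i$, condition on the other factors. By \eqref{eq:one} and the bound on total variation, the conditional expectation of $\varphi$ changes by at most $C\ell(f_i)^{1/2}/V_i$. By the Lipschitz property, it changes by at most $2V_i^{1/2}$. The minimum of these two bounds is at most a constant times $\ell(f_i)^{1/6}$. Lemma \ref{lem:3} and Jensen's inequality finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Theorem \ref{thm:1} shows that (b) implies (a), and (a) clearly implies (c). We prove that (c) implies (b). Scale so that $F=\widehat\tau-\tau$ has variance one.

We first record a tail bound. Let $U$ be any polynomial, with Lyapunov sum $\Lambda(U)$ and with conditional variance $W$ given all factors except one. Shifting a centered normal variable can only increase the probability that its absolute value exceeds $x$. Thus \eqref{eq:one}, applied conditionally, and Lemma \ref{lem:3} give
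\begin{equation}\label{eq:tail}
\bbP(|U|>x)\ge2\overline\Phi(x/\sqrt v)\,\bbP(W\ge v)-C_r\Lambda(U)^{1/2}/v,\qquad x,v>0 .
\end{equation}

\emph{Step 1: the conditional variances are asymptotically bounded.} Apply \eqref{eq:tail} to $F$ with $v=M$. By (c), for all large $x$,
\[
\limsup\bbP(V_i\ge M)\le\frac{e^{-x^2/M}}{2\overline\Phi(x/\sqrt M)} .
\]
The right side tends to zero as $x\to\infty$, so $\bbP(V_i\ge M)\to0$. By Lemma \ref{lem:3}, $\E V_i^2$ is bounded. Hence
\begin{equation}\label{eq:Vbd}
\E(V_i-M)_+\to0\qquad\text{for every }i .
\end{equation}

\emph{Step 2: a singular vector gives a bounded polynomial.} Suppose (b) fails. Along a subsequence there are fixed sets $\emptyset\ne B\subsetneq K$ and $\varepsilon>0$ with $\|A_K^B\|_{\op}\ge\varepsilon$. Choose unit vectors $h\in H_B$ such that the contraction $\ip{A_K}{h}\in H_{K\setminus B}$ has norm at least $\varepsilon$.

Let $\mathcal F$ be generated by the factors outside $B$, and define
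\[
U=\E\bigl\{F\ip{h}{\xi_B}\mid\mathcal F\bigr\}=\sum_{K'\supseteq B}\bigl\langle\ip{A_{K'}}{h},\xi_{K'\setminus B}\bigr\rangle .
\]
The variable $\ip{h}{\xi_B}$ is independent of $\mathcal F$, with mean zero and variance one. Cauchy--Schwarz and the orthogonality of the components of $F$ give
\[
U^2\le\var(F\mid\mathcal F)\le\sum_{i\in B}\E(V_i\mid\mathcal F).
\]
By \eqref{eq:Vbd}, $\E(U^2-rM)_+\to0$. Therefore
\begin{equation}\label{eq:Ubd}
\bbP(U^2>rM+1)\to0 .
\end{equation}

\emph{Step 3: that polynomial cannot be bounded.} Contraction with a unit vector does not increase the norm of any slice. Hence $\var U\le1$ and $\Lambda(U)\le\lambda\to0$.

Choose $j\in K\setminus B$, and let $W$ be the conditional variance of $U$ given all factors except $j$. By Lemma \ref{lem:3}, $\E W\ge\varepsilon^2$, and $\E W^2\le C_r$ once $\lambda\le1$. The Paley--Zygmund inequality gives $\bbP(W\ge\varepsilon^2/2)\ge\varepsilon^4/C_r$. Now \eqref{eq:tail} shows that $\liminf\bbP(|U|>x)>0$ for every $x$. This contradicts \eqref{eq:Ubd}. \qed

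\section{Proofs of Propositions \ref{prop:2} and \ref{prop:3} and Theorem \ref{thm:3}}

\begin{proof}[Proof of Proposition \ref{prop:2}]
By transposing if necessary, assume that $i\in B$, $j\in K\setminus B$ and $i\in\an(j)$. Write $e_i=(x_i,u_i,v_i)$ and $e_j=(x_j,u_j,v_j)$. The label $x_j\in\Omega_{\an(j)}$ contains coordinates for $\an(i)\cup\{i\}$. By \eqref{eq:raw}, $A_K^\circ$ vanishes unless these coordinates equal $(x_i,u_i)$.

Let $\widehat A$ result from applying to $A_K^\circ$ every centering except the one in $u_i$. These operations leave $x_j$, $x_i$ and $u_i$ fixed, so $\widehat A$ has the same support property. Its matrix $\widehat A^B$ is therefore block diagonal, with blocks indexed by $b=(x_i,u_i)$.

The matrix $A_K^B$ is an orthogonal projection applied to $\widehat A^B$. Its operator norm is thus at most the largest Euclidean norm of a block. On the entries of block $b$, we have $A_K=(1-1/n_i)\widehat A$. The squared norm of the block is consequently at most
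\[
4\sum_{v}\|A_K(b,v)\|^2\le4\Bigl\{n_i\sum_v\|A_K(b,v)\|^4\Bigr\}^{1/2}\le4\lambda^{1/2}\sigma^2 .
\]
In a chain this applies to every $B$ and $K$, so the last assertion follows from Theorem \ref{thm:1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:3}]
We may take $P=J$. By \eqref{eq:schur}, $\sigma^2=N^2/d_J\ge N$.

Let $c_K$ be the average of $c$ over the coordinates outside $K$. It vanishes unless $K\supseteq m(J)$, in which case $\overline K=J$. For such $K$, the pair $(\omega,\nu_K)$ is determined by the corresponding $e\in E_K$. The possibly nonzero entries of $A_K^\circ$ are
\[
\gamma_K\,y(\omega)\,c_K(\nu_K),\qquad\gamma_K^2=\prod_{i\in K}(n_i-1)^{-1}\le2^r/n_K .
\]
By Jensen's inequality, the means of $c_K^2$ and $c_K^4$ are at most $1$ and $\kappa(c)$.

\emph{The bound on $\lambda$.} Fixing $e\in E_B$ fixes $\omega_{\overline B}$ and $\nu_B$. Cauchy--Schwarz within each slice gives
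\[
n_B\sum_{e\in E_B}\|A_K^\circ(e)\|^4\le n_B\gamma_K^4\cdot\frac{N^2\kappa(y)}{n_{\overline B}}\cdot\frac{n_K^2\kappa(c)}{n_B}\le\frac{4^rN^2\kappa(y)\kappa(c)}{n_*}.
\]
Here $n_{\overline B}\ge n_*$, because $\overline B$ contains an outermost factor. Each centering multiplies the fourth root of the left side by at most 2. This proves the bound on $\lambda$.

\emph{The upper bound on $\mu$.} Projection does not increase operator norms, so it suffices to bound those of $A_K^\circ$. Put $J_1=\overline B$, $J_2=\overline{K\setminus B}$ and $D=J_1\cap J_2$.

If $D\ne\emptyset$, the matrix $(A_K^\circ)^B$ is block diagonal, with blocks indexed by $\omega_D$. A block has squared Euclidean norm at most $2^r$ times the sum of $y^2$ over one level of $\omega_D$. That sum is at most $N\{\kappa(y)/n_D\}^{1/2}$, and also at most $N\|y\|_\infty^2/n_D$. Since $D$ is ancestral, $n_D\ge n_*$, which gives the required bound.

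If $D=\emptyset$, then $(J_1,J_2)$ is a cut. Apart from zero rows and columns, $(A_K^\circ)^B$ is $\gamma_K$ times the Kronecker product of the matrices $y$ and $c_K$. Averaging gives $\|c_K\|_{\op}\le(n_K/N)^{1/2}\|c\|_{\op}$. The operator norm of the product is therefore at most
\[
2^{r/2}N^{-1/2}\|y\|_{\op}\|c\|_{\op}\le2^{r/2}\sigma\,\varrho_{J_1}(y)\varrho_{J_1}(c).
\]

\emph{The lower bound on $\mu$.} Fix a cut. Then $W_J=W_{J_1}\otimes W_{J_2}$, and the two parts of $g$ are independent. For $k=1,2$, let $y_k,b_k\in W_{J_k}$ be leading unit singular vectors of $y$ and $c$, and put $T_k=d_{J_k}^{1/2}\ip{y_k}{b_k\circ g}$.

Each $T_k$ is a centered polynomial of variance one in the factors of $J_k$. Denote its tensors by $A^{(k)}_B$. By \eqref{eq:schur} and orthogonality,
\[
\sigma\varrho_{J_1}(y)\varrho_{J_1}(c)=\E\{\ip{y}{c\circ g}T_1T_2\}=\sum_{B_1,B_2}\ip{A_{B_1\cup B_2}}{A^{(1)}_{B_1}\otimes A^{(2)}_{B_2}},
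\]
where $\emptyset\ne B_k\subseteq J_k$. The right side is at most
\[
\mu\sigma\sum_{B_1}\|A^{(1)}_{B_1}\|\sum_{B_2}\|A^{(2)}_{B_2}\|\le2^{r/2}\mu\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Put $Z_l=d_J^{1/2}\ip{y}{c_l\circ g}/N$. By \eqref{eq:schur}, the $Z_l$ are centered and uncorrelated, with variance one. The residual sum of squares does not involve the treatment effects. Under the null hypothesis, neither does the numerator of $F_J$. Hence
\[
qF_J=\Bigl(\sum_{l\le q}Z_l^2\Bigr)\Big/\Bigl(1+\frac{q'-\sum_{l\le q'}Z_l^2}{d_J-q'}\Bigr).
\]
The second factor tends to one in $L^1$. Thus $qF_J$ converges in law to $\chi^2_q$ if and only if $\sum_{l\le q}Z_l^2$ does. By Proposition \ref{prop:3}, each $Z_l$ with $l\le q$ has $\lambda\to0$, and it has $\mu\to0$ if and only if $\rho(y,c_l)\to0$.

Suppose all these $\rho(y,c_l)$ tend to zero. The unnormalized quantities $m_*$ and $\Lambda^{1/4}$ are seminorms of the coefficient tensors. They therefore vanish for every fixed linear combination of $Z_1,\ldots,Z_q$. Theorem \ref{thm:1} and the Cram\'er--Wold device give a standard $q$-variate normal limit.

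Conversely, if $\sum_{l\le q}Z_l^2$ converges in law to $\chi_q^2$, each $Z_l$ satisfies Theorem \ref{thm:2}(c) with $M=4$. Hence its $\mu$ tends to zero. This proves (a), and (b) is the case without cuts.

In (c), sufficiency follows from (a) and $\varrho_{J_1}(y)\le1$. For necessity, take $y=c_l$, for which $\rho(y,c_l)=\max\varrho_{J_1}(c_l)^2$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bailey, R. A. (1981). A unified approach to design of experiments. \emph{J. R. Stat. Soc. A} 144, 214--223.
\item Bailey, R. A. (1991). Strata for randomized experiments. \emph{J. R. Stat. Soc. B} 53, 27--78.
\item Bailey, R. A., Praeger, C. E., Rowley, C. A. and Speed, T. P. (1983). Generalized wreath products of permutation groups. \emph{Proc. London Math. Soc.} 47, 69--82.
\item Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66, 379--386.
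\item Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item de Jong, P. (1990). A central limit theorem for generalized multilinear forms. \emph{J. Multivariate Anal.} 34, 275--289.
\item Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57, 159--179.
\item D\"obler, C. and Peccati, G. (2017). Quantitative de Jong theorems in any dimension. \emph{Electron. J. Probab.} 22.
\item Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd.
\item Hoeffding, W. (1951). A combinatorial central limit theorem. \emph{Ann. Math. Statist.} 22, 558--566.
\item Kempthorne, O. (1952). \emph{The Design and Analysis of Experiments}. Wiley.
\item Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112, 1759--1769.
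\item Liu, H. and Yang, Y. (2020). Regression-adjusted average treatment effect estimates in stratified randomized experiments. \emph{Biometrika} 107, 935--948.
\item Loh, W.-L. (1996). A combinatorial central limit theorem for randomized orthogonal array sampling designs. \emph{Ann. Statist.} 24, 1209--1224.
\item Masoero, L., Vijaykumar, S., Richardson, T., McQueen, J., Rosen, I., Burdick, B., Bajari, P. and Imbens, G. (2024). Multiple randomization designs: estimation and inference with interference. Preprint.
\item Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica} 89, 2143--2188.
\item Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 295--341.
\item Mukerjee, R., Dasgupta, T. and Rubin, D. B. (2018). Using standard tools from finite population sampling to improve causal inference for complex experiments. \emph{J. Amer. Statist. Assoc.} 113, 868--881.
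\item Nelder, J. A. (1965). The analysis of randomized experiments with orthogonal block structure, I and II. \emph{Proc. R. Soc. Lond. A} 283, 147--178.
\item Nourdin, I., Peccati, G. and Reinert, G. (2010). Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. \emph{Ann. Probab.} 38, 1947--1985.
\item Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33, 177--193.
\item Sagan, B. E. (2001). \emph{The Symmetric Group}, 2nd ed. Springer.
\item Shao, Q.-M. and Zhang, Z.-S. (2019). Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47, 61--108.
\item Tuvaandorj, P. (2024). A combinatorial central limit theorem for stratified randomization. Preprint.
\item Welch, B. L. (1937). On the $z$-test in randomized blocks and Latin squares. \emph{Biometrika} 29, 21--52.
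\item Zhang, Z.-S. (2022). Berry--Esseen bounds for generalized $U$-statistics. \emph{Electron. J. Probab.} 27.
\item Zhao, A. and Ding, P. (2022). Reconciling design-based and model-based causal inferences for split-plot experiments. \emph{Ann. Statist.} 50, 1170--1192.
\end{list}

\end{document}
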